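# The smallest counterexample to Lovász's circle conjecture has 60 vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász conjectured that every simple connected 4-regular planar graph is the graph of a system of touching and crossing circles. Bekos and Raftopoulou disproved this and asked for the smallest counterexample. The best known bound, due to Tan, was 68 vertices. We prove that a counterexample on $n$ vertices exists if and only if $n\ge 60$. The proof uses no computer search.

## 1. Introduction

A *system* is a finite set of circles on the sphere, no three through one point. Its graph has the touching and crossing points as vertices and the arcs between them as edges. A connected 4-regular multigraph is *representable* if it is isomorphic to the graph of a system. A *counterexample* is a simple connected 4-regular planar graph that is not representable.

Bekos and Raftopoulou [1] proved that no counterexample is 3-connected. They constructed counterexamples with at least 822 vertices and asked for the smallest one. Tan [2] found a non-representable multigraph on 12 vertices and derived counterexamples on 68 vertices. All these counterexamples have 2-edge-cuts. I know of no later improvement.

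**Theorem A.** A counterexample on $n$ vertices exists if and only if $n\ge60$. For every such $n$ there is a 2-connected one.

The examples come from a more economical use of Tan's multigraph. The substance of Theorem A is the matching lower bound. We also prove two results about the 3-connectivity hypothesis of [1].

**Theorem B.** Properly colour the faces of a connected 4-regular plane multigraph black and white. If no black face meets a vertex twice and no two black faces share more than two vertices, then the multigraph is representable.

The argument of [1] needs two black faces to share at most one vertex.

**Theorem C.** There is a 4-edge-connected counterexample on 64 vertices.

We use the following form of the Koebe–Andreev–Thurston theorem [3, 4]; see also [5].

**KAT.** *Let $\Gamma$ be a simple plane triangulation with at least five vertices. Let $\Theta:E(\Gamma)\to[0,\pi/2]$ have sum less than $\pi$ on every 3-cycle and less than $2\pi$ on every 4-cycle. Then there are closed discs, arranged according to the embedding of $\Gamma$ with an interstice for each face, such that adjacent discs overlap at angle $\Theta$ and non-adjacent discs are disjoint.*

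Angle $0$ means tangency. Every simple plane graph is an induced subgraph of such a triangulation, so it has a circle packing respecting its embedding. Throughout, Möbius maps may reverse orientation.

## 2. The counterexamples

For points $a,b,c,d$ in cyclic order on a circle, put
$$\lambda(a,b,c,d)=\frac{|a-b|\,|c-d|}{|b-c|\,|d-a|}.$$
This determines the quadruple up to Möbius maps. It increases strictly when the arcs $ab$ and $cd$ are enlarged.

Consider interior-disjoint discs in the upper half-plane, of radii $\rho_i$, tangent to the real axis at points $\xi_i$. Put
$$L_{ij}=\frac{|\xi_i-\xi_j|}{2\sqrt{\rho_i\rho_j}}.$$
These are Penner's lambda lengths [6]. They are Möbius invariant, since $2L_{ij}^2-1$ is the inversive distance. We have $L_{ij}\ge1$, with equality exactly for tangent discs. For four such discs in cyclic order,
$$\lambda(a,b,c,d)=\frac{L_{ab}L_{cd}}{L_{bc}L_{da}},\qquad L_{ac}L_{bd}=L_{ab}L_{cd}+L_{bc}L_{da}.\tag{1}$$

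A *sum* $G_1\#G_2$ of connected 4-regular planar multigraphs is formed by deleting an edge $u_iv_i$ from each $G_i$ and adding $u_1u_2$ and $v_1v_2$.

**Lemma 1.** $G_1\#G_2$ is representable if and only if $G_1$ and $G_2$ are.

*Proof.* In a representation of the sum, one circle contains both new edges, and every other circle stays in one summand. Deleting the circles that stay in one summand gives a representation of the other.

Conversely, represent each $G_i$ so that the edge $u_iv_i$ lies on the real axis and passes through $\infty$. Translate the two systems far apart along the axis, reflecting one if necessary, and take their union. ∎

Tan's multigraph $M_0$ consists of a cycle $z_1\dots z_8$ and, for each odd $i$, a new vertex joined by double edges to $z_i$ and $z_{i+3}$ (indices modulo 8).

**Lemma 2** (Tan [2]). $M_0$ is not representable.

*Proof.* Each of the eight digons must be a circle. Otherwise both circles through its new vertex would also pass through $z_i$ and $z_{i+3}$. Hence the 8-cycle is a circle, touched by the other eight.

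Interleaved pairs of digons lie on opposite sides of it. So the circles at $z_1,z_4,z_5,z_8$ lie on one side and the other four on the other side. By (1),
$$\lambda(z_1,z_4,z_5,z_8)<1<\lambda(z_2,z_3,z_6,z_7),$$
contradicting monotonicity. ∎

**Existence in Theorem A.** For even $k\ge6$, let $Q_k$ be the antiprism on $k$ vertices, so $Q_6$ is the octahedron. For odd $k\ge7$, obtain $Q_k$ from $Q_{k-1}$ by splitting a vertex, in the plane, into two vertices joined by a double edge.

Along one edge of each digon of $M_0$, take a sum with one of seven copies of $Q_6$ or one copy of $Q_k$. If $k$ is odd, use one of the parallel edges of $Q_k$. The result is simple, planar and 2-connected, and has $54+k$ vertices. By Lemmas 1 and 2 it is a counterexample. ∎

**Proof of Theorem C.** Take two wheels, each with a hub and a rim $1234$. Join a vertex $u$ to $1,2$ of the first wheel. Join a vertex $v$ to $3,4$ of the first and $1,2$ of the second. Join a vertex $w$ to $3,4$ of the second. Call this 13-vertex graph $X$.

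For each of the four pairs of adjacent digons of $M_0$, subdivide one edge of each digon, on a common face. Attach a copy of $X$ with $u,w$ as the subdivision vertices. The result is simple, planar and 4-regular, with 64 vertices.

Suppose it is representable. If one circle entered $X$ at $u$, so would the other, and both would contain $u,v,w$. The same holds at $w$. So each copy of $X$ is a union of circles. Deleting these circles contradicts Lemma 2.

All edge cuts are even, so it remains to exclude 2-edge-cuts. By parity, such a cut lies entirely in the subdivided $M_0$ or entirely in one copy of $X$.

The graph $M_0$ has no 2-edge-cut: the cut would lie on one digon or on the 8-cycle, and deleting two such edges leaves $M_0$ connected. So a cut of the first type isolates a subdivision vertex, which $X$ prevents. A cut of the second type is a cut of $X$ with $u,w$ identified. It cannot split a wheel, and contracting the wheels leaves a doubled 4-cycle, which has no 2-edge-cut. ∎

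## 3. Perturbation tools

### Regular systems

The *gap* of a touching pair of circles is their inversive distance minus 1, regarded as a function of nearby pairs. A system is *regular* if the gaps of its touching pairs have linearly independent differentials.

**Lemma 3.** Any set of circles taken from a KAT pattern is regular. A regular system stays regular when circles are added, provided each added circle has at most three touchings in the enlarged system.

*Proof.* We follow Connelly, Gortler and Theran [7]. Vary the centre and radius of one circle. A linear dependence then gives weights $w_j$ at its touching points $p_j$ such that $\sum w_j\ell(p_j)=0$ for every affine function $\ell$.

Unless these weights all vanish, they change sign at least four times around the circle, since otherwise some $\ell$ has the same signs. This proves the second assertion. The first follows from Cauchy's index lemma: a simple plane graph with a nonempty set of edges, all signed, has a non-isolated vertex with at most two sign changes. ∎

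The implicit function theorem gives two properties of a regular system.

- **(P1)** Any set of touchings can be opened to prescribed small gaps while the others are kept.
- **(P2)** Any small motion of one touching pair extends to a small motion of the system that keeps all other touchings.

For (P2), note that Möbius maps act transitively on touching pairs. So a first-order variation that keeps this pair touching can be corrected to one that fixes the pair. Hence the other gaps are independent as functions of the other circles alone.

### Marks and probes

The *medial graph* $M(K)$ of a connected plane multigraph $K$ has a vertex for each edge of $K$ and an edge for each corner of $K$. Its black faces correspond to vertices of $K$, and its white faces to faces of $K$. Every connected 4-regular plane multigraph is a medial graph, and $M(K)=M(K^*)$. We regard the medial graph of a single vertex as a circle. Representations of $M(K)$ below respect its embedding.

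A *mark at* $v\in V(K)$ is an interior point of an edge of $M(K)$ on the black face of $v$. Only that edge and the order of the marks on it are prescribed.

A *probe* at a boundary point $p$ of a face $F$ is a closed disc $D$ with $p\in\partial D$ and $D\setminus\{p\}\subset F$. Here $p$ is interior to an edge or is a touching point. A probe is tangent to the circles through $p$ and disjoint from the others. It can therefore be slightly enlarged, and it follows small perturbations of $p$ and of the system that keep any touching at $p$.

For $k=2,3$, fix a model disc with $k$ boundary points. A face with $k$ marks is *$\varepsilon$-round* if, after a Möbius map, the marks are at distance less than $\varepsilon$ from the model points and have probes at Hausdorff distance less than $\varepsilon$ from the model disc. All choices of model are Möbius equivalent.

**Lemma 4 (replacement).** Let $U$ be a set of faces of a regular system, each a disc bounded by one circle with two or three touching points. There is $\varepsilon>0$ with the following property.

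For each $\varphi\in U$, take any system with an $\varepsilon$-round face whose marks correspond to the touching points of $\varphi$. Replace each $\partial\varphi$ by the graph of its system, attached at the marks. Then the resulting graph is representable.

*Proof.* Put $\infty$ outside all circles and all discs of $U$. Normalise the system for $\varphi$ so that, for each touching point $z$ of $\varphi$:

- the mark $p_{\varphi z}$ is close to $z$;
- the closed disc $E_{\varphi z}$ complementary to its probe is close to $\overline\varphi$.

The complement of the marked face lies in $\operatorname{int}E_{\varphi z}\cup\{p_{\varphi z}\}$.

We seek Möbius maps $g_\varphi$ near the identity, and small motions of the unreplaced circles, satisfying two sets of equations.

1. Every original touching $z$ persists, with $g_\varphi(\partial E_{\varphi z})$ in place of $\partial\varphi$.
2. Each $g_\varphi(p_{\varphi z})$ lies on the line through the centres of the corresponding two circles.

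When $E_{\varphi z}=\overline\varphi$ and $p_{\varphi z}=z$, the identity is a solution. The derivative there is surjective. Indeed, equations 1 are independent by regularity. The Möbius maps preserving $\varphi$ do not affect equations 1, and they move the at most three marks of $\varphi$ independently along $\partial\varphi$.

So a nearby solution exists for small $\varepsilon$. In it, the required touchings occur exactly at the marks, and the discs $g_\varphi(E_{\varphi z})$ exclude any further intersections. ∎

### Opening double edges

Call a connected plane multigraph $K$ *thin* if it has no loops and at most two edges between any two vertices. Its 2-cycles pairwise share at most one vertex, so they do not cross. Given a root face, the *inside* of a 2-cycle is the side not containing the root.

**Choice of root.** Given three or four marks, consider the 2-cycles that have at most one of them on some side. We can choose the root so that all these minority sides are insides. Indeed, two minority sides cannot together contain all the marks, so they are nested or disjoint. Take a face just outside a maximal one.

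Let $\mathcal Z$ be a set of 2-cycles with disjoint insides. To *collapse* $\mathcal Z$, replace each member and its inside by a single edge. Call the result $K'$. The vertices of $M(K')$ given by the new edges are *pins*. A mark at a surviving vertex that was inside a member of $\mathcal Z$ is placed at the corresponding pin, and is called *pinned*.

A *base* is a regular representation of $M(K')$ in which every pin is a touching point whose two cusps are white.

**Lemma 5 (opening).** Let $K$ be thin. Suppose each marked vertex has either

- (a) at least two marks, no two inside the same member of $\mathcal Z$; or
- (b) exactly two marks, both inside the same member of $\mathcal Z$.

Take a base, with positions and probes for the marks of type (a), and let $\varepsilon>0$. Then $M(K)$ has a regular representation in which:

- the given circles, marks and probes move by less than $\varepsilon$;
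- all new circles lie within $\varepsilon$ of the pins;
- the faces of type (b) are $\varepsilon$-round.

*Proof.* We restore one member of $\mathcal Z$, leaving the maximal 2-cycles inside it collapsed. Repeating this step with sufficiently small perturbations proves the lemma.

Let the member have vertices $u,v$ and pin $w$. Let $N$ be the simple plane graph formed by one edge $uv$ and the inside of this member, with the inner 2-cycles collapsed. Pack $N$ so that $u$ and $v$ are the half-planes $\operatorname{Im}z\ge1$ and $\operatorname{Im}z\le-1$.

Normalise the base so that $w=0$ and the black faces of $u,v$ agree near $0$ with the unit discs centred at $i,-i$. Using (P2), move these discs to
$$\Delta^\pm=\{|z\mp(1-t)i|\le1\},\qquad t>0\text{ small}.$$
Magnify by $1/t$. As $t\to0$, the exteriors of $\Delta^-$ and $\Delta^+$ converge on the sphere to the two half-planes, and all other old circles converge to $\infty$.

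By (P2) for the packing of $N$, its remaining discs fit in the lens $\Delta^+\cap\Delta^-$ with the same tangencies. The two crossing points represent the two restored edges, so this system represents the required medial graph. It is regular: the old gaps depend only on old circles, and the new gaps are independent as functions of the new circles.

Place the restored marks near fixed positions in the magnified picture. Consider a type (a) mark at $u$ that was pinned at $w$. Its probe had some radius $\rho<1$. The mark now lies on $\partial\Delta^-$ at distance $O(t)$ from $0$. The centre of the disc of radius $\rho$ externally tangent to $\Delta^-$ there is at distance $1-\rho-2t+O(t^2)$ from the centre of $\Delta^+$. So this disc lies in the interior of $\Delta^+$, and it is a probe close to the old one. The same applies at $v$. All other probes follow the perturbation.

Finally, a vertex of type (b) may now have type (a). Its face is either a round disc or converges to a half-plane in the magnified picture. In both cases, for small $t$, we can choose probes witnessing $\varepsilon$-roundness. Later steps preserve this. ∎

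**Corollary 6.** Let $K$ be thin. Suppose every vertex has zero or two marks, except that one vertex may have three. For every $\varepsilon>0$, the graph $M(K)$ has a regular representation in which all marked faces are $\varepsilon$-round. The black face of each vertex on no 2-cycle is a round disc.

*Proof.* Choose the root as above for the three marks, if they are present. Collapse all outermost 2-cycles and pack the resulting simple graph. This is a base whose black faces are discs. Choose probes witnessing roundness at the vertices of type (a), and apply Lemma 5. Crossings are introduced only at edges of 2-cycles. ∎

Theorem B is the case with no marks.

## 4. Structure of a small counterexample

From now on, suppose $G$ is a counterexample of minimum order $n$, and that $n\le59$.

The graph $G$ has no cut vertex. Otherwise it is a sum of two multigraphs $G_1,G_2$ with the one-vertex graph having two loops. The latter is representable, so $G_1\#G_2$ is a smaller counterexample by Lemma 1. Also,
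$$\text{no 2-edge-cut of }G\text{ has more than six vertices on each side.}\tag{2}$$
Otherwise $G=G_1\#G_2$, and one of the simple graphs $G_i\#Q_6$ is a smaller counterexample.

Write $G=M(H)=M(H^*)$. Draw all three graphs together, so that the vertices of $G$ are the crossings of dual edges. Both $H$ and $H^*$ are loopless and bridgeless. Both have minimum degree at least 3, because $G$ is simple. In either graph,
$$\text{each side of a 2-cycle contains at least two vertices.}\tag{3}$$
Indeed, a side with no vertex would contain a face of length 2. A single vertex on one side would lie on a 2-cycle having a side with no vertex.

### Clusters

Start with the partition of $V(H)$ into singletons. Merge two parts whenever at least three edges join them, until no merge is possible. The subgraphs induced by the non-singleton parts are the *black clusters*. Define *white clusters* in $H^*$ in the same way.

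By induction on the merges, a cluster with $v$ vertices and $e$ edges is 3-edge-connected and has $e\ge3(v-1)$. In particular, its dual is simple. By Euler's formula, its number $\delta$ of digon faces is
$$\delta=3+\bigl(e-3(v-1)\bigr)+\sum_{|\varphi|\ge4}(|\varphi|-3),\tag{4}$$
where the sum is over its faces. If some face has length at least 3, then $v\ge3$ and $e\ge6$.

The clusters are pairwise disjoint subsets of the sphere. To see this, let $T$ be a white cluster. The edges of $H$ crossing $T$ form its simple dual. So no black merge joins parts lying in different faces of $T$, and no edge within a black part crosses $T$.

A face of a cluster is *occupied* if it contains a vertex of $G$. Every digon is occupied, by (3).

**Lemma 7.** An occupied face contains at least five vertices of $G$. If a digon with ends $f,g$ contains exactly five, then its content consists of two adjacent vertices, each joined once to $f$ and once to $g$.

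We call such a digon a *Wheatstone digon*.

*Proof.* Say the cluster is black. It is induced, so the face contains a vertex of $H$. Each such vertex has degree at least 3 and at most two edges to the cluster, so there are at least two of them.

If there are three or more, the face contains at least $\lceil(9+2)/2\rceil=6$ edges. If there are exactly two, (3) shows that they are joined by a single edge, and each has two edges to the cluster. In a digon, (3) forces those two edges to have different ends. ∎

### Bodies

A *region* is a component of the complement of the black clusters. Its *body* consists of the part of $H$ in the region, with each bordering cluster, and everything beyond that cluster, shrunk to one vertex. Bodies are thin.

If the region lies in the face $\varphi$ of a bordering cluster, give the corresponding vertex $|\varphi|$ marks, one for each edge of $\partial\varphi$, in their natural positions. Then $G$ is obtained from the medial graphs of the bodies by identifying the two marks of each cluster edge.

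**Lemma 8.** Either some black cluster has an occupied face of length at least 4, or two black clusters have occupied triangles. The same holds for white clusters.

*Proof.* Suppose not. Corollary 6 then applies to every body that has an edge. Represent these bodies with all marked faces sufficiently round.

For each black cluster, pack its dual and apply Lemma 4 to the discs of its occupied faces. This joins Möbius copies of the bordering bodies at their marks, each copy lying in the closed marked faces of the others.

The incidence graph of clusters and regions is a tree. Proceeding along it, move each new assembly by a Möbius map so that its copy of the shared body agrees with the one already placed. The new circles lie in a previously empty face, apart from the marks. The result represents $G$, a contradiction. ∎

**Lemma 9.** There is exactly one black cluster $S$ and exactly one white cluster $T$. Each lies in a face of length at least 4 of the other.

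*Proof.* Give a cluster with $e$ edges and $o$ occupied faces the weight $e+5o-10$. By (4), this weight is:

- always at least 8;
- at least 16 if the cluster has an occupied triangle;
- at least 21 if it has an occupied face of length at least 4.

Suppose there are $\kappa$ clusters in all. Their incidence graph with the components of their common complement is a tree. Hence at most $2(\kappa-1)$ faces of clusters contain another cluster. The remaining occupied faces are pairwise disjoint, so Lemma 7 gives
$$n\ge\sum e+5\Bigl(\sum o-2(\kappa-1)\Bigr)=10+\text{total weight}.$$
The total weight is therefore at most 49. By Lemma 8, each colour has weight at least 21, hence at most 28. Since $21+8$ and $16+16$ both exceed 28, each colour has exactly one cluster.

Suppose $T$ lies in a face $\omega$ of $S$ of length at most 3. Delete the content of $\omega$ from $H$, and let $J$ be the dual of what remains. Its vertices other than $\omega$ are singleton white parts. The edges at $\omega$ have distinct other ends, because the dual of $S$ is simple. So $J$ is thin, and $\omega$ is on no 2-cycle.

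By Corollary 6, $M(J)$ has a regular representation in which $\omega$ is a round disc. Apply Corollary 6 to the body of $\omega$, and insert it by Lemma 4. This represents $G$, a contradiction. The argument is symmetric in the colours. ∎

### The seven spare vertices

Let $\varphi$ be the face of $S$ containing $T$, and $\varphi^*$ the face of $T$ containing $S$. Suppose $26+\alpha$ vertices of $G$ are not in $\varphi$, $26+\alpha^*$ are not in $\varphi^*$, and $m$ are in both faces. Then
$$\alpha+\alpha^*+m\le7.\tag{5}$$
Everything below about $S$ has a counterpart for $T$.

By Lemma 7 and (4), $\alpha\ge e+5\delta-26\ge0$. Also, $S$ has $e-v+2\ge\delta+1$ faces. If $|\varphi|\ge5$, this inequality and (4) give $v\ge4$, $e\ge9$ and $\delta\ge5$, so $\alpha\ge8$. Hence $|\varphi|=4$.

Suppose $\alpha\le5$. Then $\delta=4$, since $\delta\ge5$ would force $e=6$ and $v=3$, leaving only five faces. By (4), there are two possibilities.

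- **$e=6$.** The other faces of $S$ are four digons, and $S$ is a path $fgh$ with both edges tripled. At most $\alpha$ digons fail to be Wheatstone. We call $S$ a *triple path*.
- **$e=9$.** The other faces are four digons and two triangles, and $\alpha\ge3$. If $\alpha=3$, all digons are Wheatstone.

Let $K$ be the body of $\varphi$. Let $O$ be its marked vertex, with marks $a,b,c,d$ in cyclic order. For a triple path, let $a,b$ come from the edges $fg$, and $c,d$ from the edges $gh$.

Let $K_0\subset K$ be the connected graph formed by $O$ and the $m$ edges in $\varphi\cap\varphi^*$. It is joined to the rest of $K$ by four *links*, the edges of $H$ crossing $\partial\varphi^*$. Their far ends lie in distinct faces of $T$, so every 2-cycle through $O$ lies in $K_0$.

The corresponding graph for $T$ is the dual of $K_0$. Its marked vertex is the face $O^*$ of $K_0$ containing $T$. Both $K_0$ and its dual are thin, so $m\ne3$.

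Let $O$ have $r$ neighbours in $K$, lie on $s$ 2-cycles, and be an end of $\tau$ links. Summing degrees over the vertices of $K_0$ gives $2m+4\ge r+s+3(r-\tau)$, that is,
$$4r\le2m+4+3\tau-s.\tag{6}$$

A *split* of $S$ is a 2-cycle of $K$ through $O$ with two marks on each side. A split of $T$ is dual to a 2-edge-cut of $K_0$ with two links ending on each side. Therefore
$$\tau\le2\quad\text{if }T\text{ has a split}.\tag{7}$$

## 5. Fillings

Assume $\alpha\le5$. Root $K$ as in Section 3 for its four marks. Among the 2-cycles that are not splits, collapse the outermost ones, obtaining $K'$. No two marks are placed at the same pin. In a base for $K'$, let $F$ be the black face of $O$.

Let $S^+$ be $S$ together with the contents of some of its Wheatstone digons. In the dual, this replaces such a digon by four vertices $A,B,C,D$, with all edges between them except $AB$. One former edge goes to $A$ and the other to $B$.

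A *filling* is a choice of positions for the marks, together with a packing of discs, such that:

- the contact graph is the dual of some $S^+$ with $\varphi$ deleted;
- the four discs corresponding to neighbours of $\varphi$, the *terminals*, are probes in $F$ at the appropriate marks;
- the other discs lie in $F$.

**Lemma 10.** A filling follows small perturbations of the base and the marks. If some base has a filling, then $G$ is representable.

*Proof.* Each disc has at most three contacts, counting its mark. A terminal with two terminal neighbours must come from a triangle of $S$. There are at most two triangles, so the terminals induce a forest.

Prescribe the point and direction of tangency of each terminal at its mark. We claim the gaps between the discs are still independent. A dependence vanishes at every non-terminal, as in Lemma 3, so it is supported on the forest. At a leaf of its support, changing the size of the terminal changes its one supported gap to first order. To see this, send its mark to $\infty$, so that the terminal becomes a translating half-plane. Hence the dependence is zero.

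The discs therefore follow small changes of the marks and their tangent directions. The terminals remain probes, since they stay inside slightly larger probes.

Apply Lemma 5 with these larger probes. We obtain a regular representation of $M(K)$ with a filling. Adding the circles of the filling preserves regularity, by Lemma 3. The remaining occupied faces have length at most 3, and their bodies have one marked vertex. Insert these bodies by Corollary 6 and Lemma 4. ∎

When constructing a filling, we may therefore add auxiliary vertices to $K'$, and auxiliary edges between neighbours of $O$. Afterwards we delete the extra discs and open the extra tangencies by (P1).

A *$k$-chain* between two marks is a packing of $k\ge2$ discs whose contact graph is a path, whose end discs are probes at those marks, and whose other discs lie in $F$. For a triple path, the *capacity* of the pair $ab$ is 2 plus the number of Wheatstone digons between $f$ and $g$. Define the capacity of $cd$ likewise. Each capacity is at most 4, and their sum is at least $8-\alpha$.

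**Lemma 11.** For a triple path, disjoint chains from $a$ to $b$ and from $c$ to $d$, each of length at most its capacity, give a filling.

*Proof.* For a $k$-chain, assign two consecutive discs $A,B$ to each of $k-2$ Wheatstone digons, and one disc to each remaining digon. Separate each pair $A,B$ slightly, using the independence proved in Lemma 10.

In the narrow gap, insert two small discs $C,D$ tangent to each other and to both $A$ and $B$. Such discs exist, as one sees by making $A,B$ concentric. Chosen at the narrowest place, their size tends to zero with the gap. ∎

It remains to find a filling for one of the two colours.

## 6. One cluster has no split

Exchanging colours if necessary, we claim that we can arrange
$$S\text{ has no split},\qquad\alpha\le5,\qquad\text{and either }r\le3\text{ or }r+\alpha\le7.\tag{8}$$

If neither cluster has a split, take $\alpha\le\alpha^*$. Then $\alpha\le(7-m)/2$ by (5), and $r\le m/2+4$ by (6). This gives (8).

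If exactly one has a split, let it be $T$. Then $m\ge2$ and $\alpha\le7-m$. By (6) and (7), $r\le(m+5)/2$. For $m=2$ this gives $r\le3$, and for $m\ge4$ it gives $r+\alpha\le7$. Since $m\ne3$, (8) follows.

Now $K'$ is simple, so a circle packing of it is a base, and $F$ is a round disc. Call the discs touching $F$ *petals*, and let $r'\le r$ be their number.

**Case $r'\le3$.** Pack the dual of $S$. The complement of the disc of $\varphi$ contains a packing of the required kind, with four marks on its boundary. A Möbius map identifies $F$ with this complement and puts the at most three petal contacts in the required order relative to the marks. This includes the coincidences at pinned marks. We obtain a filling.

Assume now $4\le r'\le7$. Add auxiliary edges so that consecutive petals touch. As the marks range over their allowed positions, $\lambda(a,b,c,d)$ ranges over an interval $I$. This interval is not a point, because four pinned marks would need eight edges of $K_0$.

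**Lemma 12.** For $r'=4,5,6,7$, we have $\inf I\le1,3,16,59$, respectively.

*Proof.* Suppose the closed arcs $ab$ and $cd$ contain $k$ and $l$ petal contacts, so $k+l\le r'$. If $k\le1$ or $l\le1$, one arc can be shrunk towards a point, and $\inf I=0$.

Otherwise, move the marks towards the first and last contacts in their arcs. Number the petals cyclically. By (1), for suitable $i,j$,
$$\inf I\le L_{i,i+k-1}\,L_{j,j+l-1}.\tag{9}$$

Put $A_i=L_{i-1,i+1}$. Normalise so that $F$ is the lower half-plane and petal $i$ is $\operatorname{Im}z\ge1$. Petal $j$ then has diameter $L_{ij}^{-2}$. Adding the distances between consecutive contacts gives
$$A_i=\sum_{j=i+1}^{i+r'-2}\frac1{L_{ij}L_{i,j+1}}\le r'-2.$$
By (1), $L_{i-1,i+2}=A_iA_{i+1}-1$. Together with (9), these facts prove the bounds for $r'\le6$.

Let $r'=7$. The first two terms of the sum are each at most $1/A_{i+1}$, so $A_i\le3+2/A_{i+1}$. Symmetrically, $A_{i+1}\le3+2/A_i$. With $\mu=\min(A_i,A_{i+1})$, we get
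$$\mu^2\le A_iA_{i+1}\le3\mu+2.$$
So $\mu<3.6$ and $L_{i-1,i+2}<11.8$. This also bounds $L$ for petals four steps apart, since they are three steps apart the other way. Hence (9) is at most $5\cdot11.8=59$. ∎

**Case $r'=4$.** Apply Lemma 12 also to the order $b,c,d,a$. This gives $\inf I\le1\le\sup I$.

Since $\alpha\le3$, some neighbour of $\varphi$ is a Wheatstone digon. Add its content to $S$. The resulting terminal is adjacent to no other terminal. In the dual of $S^+$, add the missing edges between cyclically consecutive terminals, and take a packing. By (1), it has $\lambda=1$.

Now open the added tangencies by (P1). They include one pair in the numerator of (1) and one in the denominator. So we obtain every value of $\lambda$ in a neighbourhood of 1. One of these values lies in $I$, which gives a filling.

**Case $r'=5,6,7$.** Here $\alpha\le2,1,0$, respectively, so $S$ is a triple path.

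Take $F$ to be the upper half-plane. The Ford disc at a reduced fraction $p/q$ touches the real axis there and has diameter $q^{-2}$. The Ford disc at $\infty=1/0$ is $\operatorname{Im}z\ge1$. Ford discs have disjoint interiors, and those at $p/q$ and $p'/q'$ touch exactly when $|pq'-p'q|=1$.

In each row of the table, use Ford discs at the fixed points. At $y$, use the disc tangent to the axis and to its neighbour in its chain. In the stated range, this disc lies in the interstice below two tangent Ford discs.

| lengths | $a,\dots,b$ | $c,\dots,d$ | range of $y$ | range of $\lambda=b/(c-b)$ |
|---|---|---|---|---|
| 2, 2 | $0,y$ | $1,\infty$ | $(0,\frac12)$ | $(0,1)$ |
| 3, 2 | $0,1,y$ | $2,\infty$ | $(1,\frac32)$ | $(1,3)$ |
| 4, 2 | $0,1,2,y$ | $3,\infty$ | $(2,\frac52)$ | $(2,5)$ |
| 3, 3 | $0,1,\frac32$ | $y,2,\infty$ | $(\frac53,2)$ | $(3,9)$ |
| 4, 3 | $0,1,\frac32,y$ | $\frac53,2,\infty$ | $(\frac32,\frac85)$ | $(9,24)$ |
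| 4, 4 | $0,1,\frac32,\frac85$ | $y,\frac53,2,\infty$ | $(\frac{13}8,\frac53)$ | $(24,64)$ |

By (P1), we can open all unwanted tangencies, including those with the axis, while changing $\lambda$ arbitrarily little. Exchanging the two chains does not change $\lambda$.

So disjoint chains within the capacities realise a dense subset of $(0,5)$ if $\alpha\le2$, of $(0,24)$ if $\alpha\le1$, and of $(0,64)$ if $\alpha=0$. Since $3<5$, $16<24$ and $59<64$, this set meets $I$ by Lemma 12. Lemma 11 gives a filling.

## 7. Both clusters have splits

The *far side* of a split of $S$ is the side not containing $T$. The split is *light* if its far side is a digon face of $K$, and *heavy* otherwise.

**Lemma 13.** A heavy split forces $m\ge5$. At most one of $S,T$ has a heavy split.

*Proof.* Let $C$ be a heavy split through $O$ and $x$, and let $A\subset E(K_0)$ be the set of edges on its far side. Since $K$ is thin, that side contains a vertex. So $|A|\ge3$ and $m\ge5$.

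Suppose $T$ also has a heavy split. It is dual to a 2-edge-cut $C^*$ of $K_0$ whose edges both border $O^*$. The component $Z$ of $K_0-C^*$ avoiding $O$ has at least three edges. If none of them is in $A$, then $m\ge2+3+3$, contradicting (5).

Otherwise, the set $U$ of vertices of $Z$ on the far side of $C$ is nonempty. The edges of $C^*$ border $O^*$, so they have no end in $U$. As $Z$ is connected, it contains $x$. Thus $C^*=C$, and all neighbours of $U$ lie in $U\cup\{x\}$.

If $|U|\le2$, a vertex of $U$ lies on a 2-cycle violating (3). So $|U|\ge3$, and at least $\lceil(9+2)/2\rceil=6$ edges meet $U$. Again $m\ge8$, a contradiction. ∎

We may now assume that $\alpha\le2$ and that all splits of $S$ are light. Indeed, $m\ge2$. If $m\le4$, no split is heavy, and we take $\alpha\le\alpha^*$. If $m\ge5$, both $\alpha$ and $\alpha^*$ are at most 2, and we choose the colour by Lemma 13. In particular, $S$ is a triple path.

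By (6) and (7), $4r\le2m+9$. Hence $r\le5$. If $r=5$, then $m\ge6$ and $\alpha\le1$. So
$$r\le5,\quad\text{and both capacities are at least 3 if }r=5.\tag{10}$$

The digon of a split cannot contain the marks $c,d$. If it did, $h$ would have no edge in $\varphi$. Then $G$ would have a 2-edge-cut separating the edges $gh$ and their two digons from the edges $fg$ and theirs. Each side has at least 13 vertices, contradicting (2). The marks $a,b$ are excluded in the same way.

So each split digon contains $d,a$ or $b,c$, and there are one or two splits. They survive in $K'$, because no collapsed inside contains two marks.

Replace each split in $K'$ by a single edge $Ox$. We apply KAT to a triangulation containing this simple graph, with auxiliary vertices and edges as described below, as an induced subgraph. The edges $Ox$ receive positive angles and all other edges receive angle 0. After the auxiliary parts are removed, the pattern is a base by Lemma 3.

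We use the same letters for vertices and their discs. Each lens $O\cap x$ is the white digon of a split, and $F$ is the interior of $O$ with these lenses removed. The two marks of a split digon may be placed freely on the arc of $\partial x$ inside $O$. Their order is automatically correct if the two chains are disjoint. *Petals* are now the discs of the neighbours of $O$ other than the split vertices, before triangulating.

We use one elementary estimate.

**(E)** *Suppose $O$ is the lower half-plane, one petal is $\operatorname{Im}z\ge1$, and a disc $x$ orthogonal to $O$ touches this petal. Then $x$ is a unit disc centred on the real axis. Any other petal touching $x$ meets the axis within $\sqrt2$ of the centre of $x$. Two other petals that touch each other meet the axis at most 1 apart.*

Indeed, the other petals have radii at most $\frac12$, and the two distances are $\sqrt{1+2\rho}$ and $2\sqrt{\rho\rho'}$.

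### Two splits

Let their other vertices be $x_1$ and $x_2$. We need two disjoint chains from $\partial x_1$ to $\partial x_2$.

Suppose first that $x_1,x_2$ are adjacent. Give both edges $Ox_i$ an angle $\theta<\pi/2$, so that KAT applies. Normalise $x_1,x_2$ to be $\operatorname{Im}z\ge1$ and $\operatorname{Im}z\le-1$. After a translation,
$$F=\{|z|<1/\cos\theta,\ |\operatorname{Im}z|<1\}.$$
For $\theta$ near $\pi/2$, there is room for two disjoint vertical 2-chains of discs of radius $\frac12$.

Suppose next that $x_1,x_2$ are not adjacent. They divide the at most three other neighbours of $O$ into two intervals. Add an auxiliary neighbour to each empty interval. One interval now has exactly one neighbour, and the other has at most three. Make consecutive neighbours adjacent, and give both edges $Ox_i$ the angle $\pi/2$. No triangle contains both edges, so KAT applies.

Apply (E) with the single petal as the half-plane. The discs $x_1,x_2$ become disjoint unit discs whose centres are at distance $D\le2\sqrt2+2<5$. A Möbius map takes $F$ to the half-annulus
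$$\{1<|z|<R,\ \operatorname{Im}z>0\},$$
where $R+R^{-1}=D^2-2$ by invariance of inversive distance. Thus $R<25$.

On each of the rays at angles $\pi/4$ and $3\pi/4$, take the two discs with diameters $[1,\sqrt R]$ and $[\sqrt R,R]$ along the ray. Since
$$\frac{\sqrt R-1}{\sqrt R+1}<\frac23<\sin\frac\pi4,$$
each pair stays in its own open quadrant. These are disjoint 2-chains.

In both cases Lemma 11 gives a filling.

### One split

Let its other vertex be $x$. By symmetry, its digon contains $d,a$. Add auxiliary neighbours, if needed, so that $O$ has $q\ge2$ neighbours other than $x$. By (10), $q\le4$, and both capacities are at least 3 if $q=4$. Make consecutive neighbours adjacent and give $Ox$ the angle $\pi/2$.

Normalise $O$ to be the lower half-plane and $x$ the left half-plane. Then $F$ is the fourth quadrant. The petals meet the real axis at points $0<\xi_1<\dots<\xi_q$. Write their radii as $u_i\xi_i$. Then $1/u_i$ is the inversive distance from petal $i$ to $x$, and $u_1=u_q=1$.

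To estimate $u_2$ when $q\ge3$, apply (E) with petal 1 as the half-plane. Petal 2 then has radius $\frac12$. Following petals $q,q-1,\dots,2$ shows that it meets the axis at distance $D\le\sqrt2+q-2$ from the centre of $x$. Therefore
$$\frac1{u_2}=D^2-1<\begin{cases}5,&q=3,\\11,&q=4.\end{cases}$$
The same bound holds for $1/u_{q-1}$.

Return to the quadrant. Tangency of consecutive petals shows that $\gamma=\xi_{i+1}/\xi_i$ satisfies $\gamma-1=2\sqrt{u_iu_{i+1}\gamma}$. Hence
$$\gamma>1+\frac2{\sqrt5}>1.8\quad(q\le3),\qquad\gamma>1+\frac2{11}>1.18\quad(q=4).$$

The marks $b,c$ lie on the positive axis, say with $b<c$. We can move them apart until they are at, or arbitrarily near, two distinct points of $\{0,\xi_1,\dots,\xi_q,\infty\}$. So we may arrange
$$c/b>1.8\quad(q\le3),\qquad c/b>1.18\quad(q=4).\tag{11}$$

Write $(X,Y;\rho)$ for the disc with centre $X-iY$ and radius $\rho$. The following are chains in $F$ from the imaginary axis to the real axis, both contained in $|z|<100$:
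$$(35,45;35),\ (75,15;15);$$
$$(35,18+\sqrt{637};35),\ (77,18;14),\ (93,6;6).$$
Use the first, with $\beta=0.75$, if $q\le3$. Use the second, with $\beta=0.93$, if $q=4$.

Scaling gives a chain ending at $b$ and contained in $|z|<b/\beta$. Inversion in a circle about $0$ gives a chain ending at $c$ and contained in $|z|>\beta c$. Since $0.75^{-2}<1.8$ and $0.93^{-2}<1.18$, these chains are disjoint by (11). Lemma 11 gives a filling.

### Completion of the proof

Sections 6 and 7 give a filling in every case. By Lemma 10, $G$ is representable, a contradiction. Hence every simple connected 4-regular planar graph with at most 59 vertices is representable. Together with Section 2, this proves Theorem A. ∎
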